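# Parametrized spectra over an (∞,n)-category: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kositsyn proved that the stabilization of the ∞-category of (∞,n)-categories over $E$ is the ∞-category of spectrum-valued functors on a twisted arrow category $\mathrm{TwAr}(E)$. We give a short proof for all $n$ and all $E$. It rests on a closed formula: $\mathrm{TwAr}(E)$ is generated by the simplicial space $[k]\mapsto E_{2k+1,\dots,2k+1}$.

## 1. Introduction

Let $\mathrm{Cat}_n$ be the ∞-category of small (∞,n)-categories, $n\ge1$.

**Theorem A** (Kositsyn [K]). *For every $E\in\mathrm{Cat}_n$ there is an equivalence*
$$\mathrm{Stab}(\mathrm{Cat}_{n/E})\simeq \mathrm{Fun}(\mathrm{TwAr}(E),\mathrm{Sp}).$$

Here $\mathrm{TwAr}(E)$ is the ∞-category of [K, Construction 6.11], recalled in §4. Its objects are the $n$-cells of $E$. An arrow $f\to g$ is represented by a factorization
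$$g\simeq w^{n-1}_-*_{n-1}\big(\cdots *_1(w^0_-*_0f*_0w^0_+)*_1\cdots\big)*_{n-1}w^{n-1}_+ .\tag{1}$$
Homotopies between arrows come from similar factorizations of the *whiskers* $w^m_\pm$.

**Previous results.** Harpaz, Nuiten and Prasma proved the case $n=1$ [HNP1] and, with their own indexing category, the case $n=2$ [HNP2]. They use tangent model categories of enriched categories and, for $n=2$, scaled unstraightening. For $n\ge3$ the only proof I know is Kositsyn's, which occupies §§2–6 and the appendix of [K]. It uses a Dold–Kan correspondence for $\Theta_n$, Verdier duality for posets, a pasting theorem for Steiner complexes, $\Theta_n$-trees, and several intermediate models.

**What is new.** Regard $E$ as a complete $n$-fold Segal space. Let $\mathrm{Tw}\,E$ be the ∞-category generated by the simplicial space
$$[k]\longmapsto E_{2k+1,\dots,2k+1},$$
where $[2k+1]$ always stands for $[k]^{op}\star[k]$. Theorem A follows from two independent statements.

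**Theorem 1.** *There is an equivalence $\mathrm{Stab}(\mathrm{Cat}_{n/E})\simeq\mathrm{Fun}(\mathrm{Tw}\,E,\mathrm{Sp})$, compatible with pullback in $E$. It sends the cotangent complex to the constant functor at the sphere spectrum.*

**Theorem 2.** *There is a natural equivalence $\mathrm{Tw}\,E\simeq\mathrm{TwAr}(E)$.*

For Theorem 1 we reduce to multisimplices instead of objects of $\Theta_n$. Over a multisimplex the $n$ directions decouple, and the statement comes down to rotating a cube in a stable category. Theorem 2 is an induction on $n$ whose step is one computation of mapping spaces. We take only the definition of $\mathrm{TwAr}(E)$ from [K]. We use no result of [K], [HNP1] or [HNP2], and we assume no pasting theorem.

**Credit.** The following ideas come from elsewhere.

- Describing the stabilization by Segal presheaves of spectra, reducing to representables and dualizing is the strategy of [K, §2]. Our cube rotation is an elementary instance of Verdier duality for posets (cf. [Ao]).
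- The recursion in §4 iterates the idea of [HNP2]: take twisted arrows in the hom-categories, then apply a 2-categorical Grothendieck construction.
- Riva [Ri, §1.1] recently considered an $n$-variable colimit construction like $\mathrm{Tw}\,E$. He reports that it differs from the category whose arrows are the plain factorizations (1). Theorem 2 identifies the homotopies that must be added to obtain $\mathrm{Tw}\,E$.

## 2. Conventions and standard facts

"Category" means ∞-category, $\mathcal S$ is the category of spaces, and $|-|$ is geometric realization. Let $\mathcal P_n$ be the category of $n$-fold simplicial spaces, with representables $\Delta^{\mathbf p}$.

The full subcategory $\mathrm{Seg}_n\subset\mathcal P_n$ consists of those $X$ that are Segal in each variable and for which $X_{\mathbf k,0,\bullet,\dots,\bullet}$ is constant for every initial string $\mathbf k$. The full subcategory $\mathrm{Cat}_n$ is defined by also requiring every $X_{\mathbf k,\bullet,0,\dots,0}$ to be complete. This model is equivalent to the $\Theta_n$-model [BSP]. Both subcategories are closed under limits.

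Strict $n$-categories are the levelwise discrete objects of $\mathrm{Seg}_n$. For $A\in\mathrm{Seg}_{n-1}$, the suspension $\Sigma A$ has two objects and $(\Sigma A)(0,1)=A$. Suspension is left adjoint to $(E,x,y)\mapsto E(x,y)$, so it preserves pushouts. The $n$-cell is $c_n=\Sigma^n(*)$. Composites are written in diagrammatic order.

We use four standard facts.

**(F1)** [Re, §§6–7], [JT]. Let $L:\mathcal P_1\to\mathrm{Cat}$ be left adjoint to the embedding of categories as complete Segal spaces. It preserves finite products, and every object of $LX$ comes from $X_0$. A Segal space $X$ has unique inner horn fillers and the same mapping spaces as $LX$, and $X^{\Delta^s}$ is again Segal. It is complete if and only if $X_0\simeq\mathrm{Map}(J,X)$, where $J$ is the nerve of the walking isomorphism.

For $Z\in\mathcal P_2$ put $\|Z\|=L([k]\mapsto Z_{k,k})$. The diagonal is the coend $\int^q\Delta^q\times Z_q$, so
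$$\|Z\|\simeq\int^{q}[q]\times L(Z_q).\tag{2}$$

**(F2)** [HTT, 5.1.6.12, 6.1.3.9]. For $X\in\mathcal P_n$ let $\mathrm{el}\,X$ be the category of multisimplices $\sigma$ of $X$, with arrows $\sigma\to\alpha^*\sigma$. Taking fibres gives $(\mathcal P_n)_{/X}\simeq\mathrm{Fun}(\mathrm{el}\,X,\mathcal S)$. As a functor of $X$, this sends colimits to limits.

**(F3)** [HTT, §4.1]. Initial functors and left fibrations form a factorization system on $\mathrm{Cat}$. If $U\to W\to C$ is such a factorization, the fibre of $W$ at $c$ is $|U\times_CC_{/c}|$. Left adjoints are initial. A base change of an initial functor along a cartesian fibration is initial (the dual of [HTT, 4.1.2.15]).

**(F4)** The first-vertex functor $\mathrm{el}\,\Delta^k\to[k]$ is the localization at the arrows $\sigma\to\sigma(0)$ (the dual of [Ci, 7.3.15]). Take products and apply (F2). It follows that, for $Z\in\mathcal P_2$, functors $\|Z\|\to\mathcal S$ are the same as maps $V\to Z$ with $V_{q,s}\simeq V_{0,0}\times_{Z_{0,0}}Z_{q,s}$ along the first vertex.

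## 3. Proof of Theorem 1

Let $X\in\mathcal P_n$ and let $\mathcal A$ be a stable category. Call $M:\mathrm{el}\,X\to\mathcal A$ *Segal* if, in each variable,
$$M(\sigma)\xrightarrow{\ \sim\ } M(\sigma_{01})\times_{M(\sigma_1)}\cdots\times_{M(\sigma_{k-1})}M(\sigma_{k-1,k}).$$
Call $M$ *normal* if it inverts all degeneracy arrows. For Segal $M$ it suffices to check, in each variable, the degeneracies from degree 0 to degree 1. Let $\mathcal M(X;\mathcal A)$ be the stable category of normal Segal functors.

**Lemma 3.1.** *For $E\in\mathrm{Cat}_n$ we have $\mathrm{Stab}(\mathrm{Cat}_{n/E})\simeq\mathcal M(E;\mathrm{Sp})$.*

*Proof.* For $M:\mathrm{el}\,E\to\mathrm{Sp}$, let $X^m\to E$ be the map with fibres $\Omega^\infty\Sigma^mM$. By (F2) and closure under limits, the stabilization is the full subcategory of those $M$ for which all $X^m$ lie in $\mathrm{Cat}_n$. Since $E$ is Segal, all $X^m$ are Segal exactly when $M$ is. Assume this from now on.

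*The case $n=1$.* Since $\mathrm{Map}(J,E)\simeq E_0$, the Segal space $X^m$ is complete exactly when its fibre over each object $x$ of $E$ is complete. That fibre is $\Omega^\infty\Sigma^mN$, where $N_k=M(s_0^kx)$ is a Segal simplicial spectrum.

Every arrow of this fibre is invertible. To see this, let $N'$ be the cofibre of the map from the constant object $N_0$ to $N$. It is Segal and $N'_0=0$. Hence $(d_2,d_0):N'_2\simeq N'_1\oplus N'_1$, and the unit laws give $d_1=d_2+d_0$. So both outer 2-horns have unique fillers in $N'$. The same holds in the constant object, and therefore in $N$.

Thus the fibres over $x$ are complete for all $m$ exactly when $N_0\to N_1$ is an equivalence. This is normality.

*The general case.* Every $\sigma\in E_{\mathbf k,0,\mathbf l}$ has the form $t\tau$, with $\tau\in E_{\mathbf k,0,\mathbf 0}$ and $t$ a degeneracy in the later variables. So if $M$ is normal, each $X^m_{\mathbf k,0,\bullet,\dots,\bullet}$ is constant. Each $X^m_{\mathbf k,\bullet,\mathbf 0}$ is complete by the case $n=1$.

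Conversely, suppose all $X^m$ are complete. We show by descending induction on $i$ that $M$ is normal in the $i$-th variable. Let $s$ be the degeneracy from degree 0 to degree 1 in that variable, and write $\sigma=t\tau$ as above. By the case $n=1$, $M$ inverts $\tau\to s\tau$. By induction it inverts $\tau\to t\tau$ and $s\tau\to ts\tau$. Hence it inverts $\sigma\to s\sigma$. ∎

The formula $\mathrm{Tw}\,X=L([k]\mapsto X_{2k+1,\dots,2k+1})$ defines a colimit-preserving functor on all of $\mathcal P_n$. We have $\mathrm{Tw}\,\Delta^{\mathbf p}=\prod_i\mathrm{Tw}[p_i]$, where $\mathrm{Tw}[p]$ is the poset of nonempty intervals in $[p]$ under inclusion. Define
$$\Phi:\mathrm{Fun}(\mathrm{Tw}\,X,\mathcal A)\to\mathrm{Fun}(\mathrm{el}\,X,\mathcal A),\qquad \Phi F(\sigma:\Delta^{\mathbf k}\to X)=\lim_{\mathrm{Tw}\,\Delta^{\mathbf k}}\sigma^*F .$$
Formally, let $Q\to\mathrm{el}\,X$ be the cartesian fibration with fibres $\mathrm{Tw}\,\Delta^{\mathbf k}$. Then $\Phi$ is restriction along $Q\to\mathrm{Tw}\,X$, followed by right Kan extension to $\mathrm{el}\,X$. This Kan extension is computed fibrewise, so $\Phi$ is natural in $X$. The limits are finite, so $\Phi$ commutes with exact functors in $\mathcal A$.

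**Lemma 3.2.** *For $n=1$, the functor $\Phi$ is an equivalence $\mathrm{Fun}(\mathrm{Tw}[p],\mathcal A)\simeq\mathcal M(\Delta^p;\mathcal A)$.*

*Proof.* The zigzag of intervals of length at most 1 is initial in $\mathrm{Tw}[k]$, because its part inside any interval is contractible. Hence $\Phi F$ is Segal. It is normal because $\mathrm{Tw}[1]$ is contractible.

Let $\Pi$ be the poset of nonempty subsets of $[p]$. Taking images is left adjoint to the inclusion $\Pi\subset\Delta_{/[p]}$. So normal functors on $\mathrm{el}\,\Delta^p$ are the same as functors on $\Pi^{op}$.

Call $k\in S$ *inner* if $\min S<k<\max S$. The convex hull $h:\Pi\to\mathrm{Tw}[p]$ is left adjoint to the inclusion. So $h^*$ is fully faithful, and its image consists of the functors that invert $S\setminus k\subset S$ for all inner $k$. Since left adjoints are initial, $\Phi=R\circ h^*$, where
$$R:\mathrm{Fun}(\Pi,\mathcal A)\to\mathrm{Fun}(\Pi^{op},\mathcal A),\qquad RF(S)=\lim_{\emptyset\ne T\subseteq S}F(T).$$
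It remains to prove two claims.

*$R$ is an equivalence.* Extend functors on $\Pi$ and $\Pi^{op}$ to cubes by the value $0$ at $\emptyset$. By stability, the rotation
$$(F_0\xrightarrow{u}F_1)\longmapsto(F_0\leftarrow\mathrm{fib}\,u)$$
is an equivalence $\mathrm{Fun}([1],\mathcal A)\simeq\mathrm{Fun}([1]^{op},\mathcal A)$. Apply it in all $p+1$ coordinates. The value at $\emptyset$ is unchanged. The value at $S\neq\emptyset$ becomes the total fibre of $F$ over the subsets of $S$, which is $\Omega RF(S)$. So $\Omega R$ is an equivalence, and so is $R$.

*If $M=\Omega RF$ is Segal, then $F$ is in the image of $h^*$.* Let $k$ be inner in $S$, and consider the cube $T\mapsto M(T)$ for $k\in T\subseteq S$. We have
$$M(T)\simeq M(T_{\le k})\times_{M(\{k\})}M(T_{\ge k}).$$
Each of the three cubes on the right is constant in the direction $\max S$ or in the direction $\min S$. So the total fibre of our cube is zero.

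On the other hand, $\mathrm{fib}(\mathrm{fib}\,u\to F_0)=\Omega F_1$. Using this in each coordinate of $S\setminus k$ identifies the total fibre with
$$\Omega^{|S|-1}\,\mathrm{fib}\big(F(S\setminus k)\to F(S)\big).$$
Thus $F$ inverts $S\setminus k\subset S$. ∎

*Proof of Theorem 1.* Apply Lemma 3.2 one variable at a time, taking $\mathcal A$ to be the relevant functor category in the other variables. This shows that
$$\Phi:\mathrm{Fun}(\mathrm{Tw}\,X,\mathrm{Sp})\to\mathcal M(X;\mathrm{Sp})$$
is an equivalence for $X=\Delta^{\mathbf p}$. Both sides send colimits in $X$ to limits. For the right side this follows from (F2), since being Segal and normal can be checked after pullback to each multisimplex. So $\Phi$ is an equivalence for every $X$, and Lemma 3.1 gives the first claim.

The cotangent complex corepresents $M\mapsto\Omega^\infty\lim_{\mathrm{el}\,E}M$. Since $\mathrm{Tw}\,E$ is the colimit of the $\mathrm{Tw}\,\Delta^{\mathbf k}$ over the multisimplices of $E$, we have $\lim_{\mathrm{el}\,E}\Phi F\simeq\lim_{\mathrm{Tw}\,E}F$. This gives the second claim. ∎

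## 4. Kositsyn's category and its recursive form

### 4.1. The definition

Call the $2n$ whiskers in (1) a *layer*. The strict $n$-category $D_n(q_1,\dots,q_n)$ is free on a *core* $n$-cell surrounded by a stack of $q_1$ nested layers, in which each whisker $w^m_\pm$ is subdivided in the shape $\Sigma^{m+1}D_{n-m-1}(q_{m+2},\dots,q_n)$. Its *total cell* is the composite of the whole diagram.

In formulas, $D_0=*$. For $\mathbf s=(s_2,\dots,s_n)$ put $A=D_{n-1}(s_2,\dots,s_n)$ and $B=D_{n-1}(1,s_3,\dots,s_n)$; both are $*$ if $n=1$. Then
$$D_n(0,\mathbf s)=c_n,\qquad D_n(q,\mathbf s)=\big(\Sigma A\vee D_n(q-1,\mathbf s)\vee\Sigma A\big)\sqcup_{c_n}\Sigma B.\tag{3}$$
Here $\vee$ glues last objects to first objects. The pushout identifies the $*_0$-composite of the three total cells with the core of $\Sigma B$. The new core is that of $D_n(q-1,\mathbf s)$, and the new total cell is that of $\Sigma B$. In particular
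$$D_n(q,\mathbf s)=D_n(q-1,\mathbf s)\sqcup_{c_n}D_n(1,\mathbf s),\tag{4}$$
with total cell glued to core.

On diagrams of these shapes, the simplicial operators in the $i$-th variable act on all stacks counted by $q_i$.

- A degeneracy inserts a layer of identities.
- The first face absorbs the innermost layer into the core.
- An inner face merges two adjacent layers by composing corresponding cells, using interchange.
- The last face removes the outermost layer. For $i=1$ that layer is discarded. For $i>1$ the stack subdivides a whisker, and the removed layer is merged into the layer containing that whisker.

Formulas (7) and (8) below make the merging explicit. Kositsyn's category is
$$\mathrm{TwAr}(E)=L\Big([q]\mapsto\operatorname*{colim}_{\mathbf s\in(\Delta^{op})^{n-1}}\mathrm{Map}(D_n(q,\mathbf s),E)\Big).$$
We use this formula for all $E\in\mathrm{Seg}_n$.

*Dictionary with [K].* The above restates [K, 6.4, 6.10, 6.11], and the cases $n\le3$ are drawn in [K, 6.22]. There the letter $l^\pm_{n-1-m}$, equivalently $\delta_{m+1}=\pm$, means "enter the whisker $w^m_\pm$". The counters $s_i$ number layers from the outside. We number them from the inside, so that arrows run from core to total cell as in [K, 6.22]. In [K, 6.10], the condition $s'_i=j(s_i)$ printed for $n$-cells with $\delta_n=*$ must be read as $j(s_i)\le s'_i<j(s_i+1)$, as it is for the other $n$-cells. We do not assume that the operators define a functor, since Proposition 4.3 constructs it.

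### 4.2. The pushouts are homotopy pushouts

Call a strict $n$-category $C$ *directed* if its objects are $0,\dots,m$ with $m\ge1$, and $C(i,i)=*$ and $C(j,i)=\emptyset$ for $i<j$.

**Lemma 4.1.** *Let $C$ and $C'$ be directed.*

(a) *The strict wedge $C\vee C'$ is the pushout $C\sqcup_*C'$ in $\mathrm{Seg}_n$.*

(b) *Let $C(0,m)\leftarrow A\to B$ be maps of strict $(n-1)$-categories whose pushout $H$ in $\mathrm{Seg}_{n-1}$ is strict. Then the pushout $C\sqcup_{\Sigma A}\Sigma B$ in $\mathrm{Seg}_n$ is $C$ with $C(0,m)$ replaced by $H$.*

*Proof.* (a) Let $m$ be the common object. For a set $S$ of objects of the wedge, let $X_S$ be the product of the homs between consecutive elements of $S$. In the first variable, the nondegenerate simplices outside $C\cup C'$ form the $X_S$ with $\min S<m<\max S$. When such an $S$ contains $m$, composition gives $X_S\cong X_{S\setminus m}$. So the wedge is obtained from $C\cup C'$ by attaching the inner horns $\Lambda^S_m\boxtimes X_S\subset\Delta^S\boxtimes X_S$ in order of increasing $|S|$, where $\boxtimes$ is the external product. Objects of $\mathrm{Seg}_n$ are local for these inclusions.

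(b) In $C_p=\coprod C(i_0,i_1)\times\dots\times C(i_{p-1},i_p)$, the factor $C(0,m)$ occurs only when all $i_j$ lie in $\{0,m\}$. So replacing it by $H$ gives $C\sqcup_{\Sigma C(0,m)}\Sigma H$, already in $\mathcal P_n$. Now use that $\Sigma$ preserves pushouts. ∎

**Lemma 4.2.** *The wedges and pushouts in (3) and (4) are pushouts in $\mathrm{Seg}_n$.*

*Proof.* Form them in $\mathrm{Seg}_n$. It suffices to show that the results are strict.

Call a strict $n$-category $C$ with a chosen $n$-cell $\tau$ *good* if $n=0$, or if $C$ is directed, $\tau$ runs from $0$ to $m$, and $(C(0,m),\tau)$ is good. Good pairs are closed under products (order the objects lexicographically), suspensions and wedges.

We claim that for good $(C,\tau)$, gluing $\tau$ to the core of $D_n(1,\mathbf s)$ gives a strict $n$-category that is good for the new total cell. By (4), the claim implies that every $D_n(q,\mathbf s)$ is strict and good.

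The claim is trivial for $n=0$. For $n\ge1$ the pushout is $(\Sigma A\vee C\vee\Sigma A)\sqcup_{c_n}\Sigma B$, where $A$ and $B$ are good by induction. By Lemma 4.1(a) the wedge is strict. Its hom from first to last object is $H=A\times C(0,m)\times A$, which is good. By induction $H\sqcup_{c_{n-1}}B$ is strict and good. Lemma 4.1(b) finishes the proof. ∎

### 4.3. The recursion

Let $P_q$ be the strict 2-category obtained from the linear order
$$x_q<\dots<x_0<y_0<\dots<y_q$$
by replacing the hom from $x_i$ to $y_j$ with the poset $[\min(i,j)]$. Composition is given by inclusions of initial segments. A map in $\Delta$ acts on the indices and on these posets. This makes $P_\bullet$ a cosimplicial 2-category with a natural map $P_q\to[2q+1]$.

Since $[q]=[q-1]\sqcup_{[0]}[1]$, Lemma 4.1 gives the following pushouts in $\mathrm{Seg}_2$:
$$P_q=([1]\vee P_{q-1}\vee[1])\sqcup_{[1]}c_2=P_{q-1}\sqcup_{P_0}P_1.$$

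For $Y\in\mathrm{Seg}_2$ define $Y^{[s]}\in\mathrm{Seg}_2$ by $(Y^{[s]})_p=(Y_p)^{\Delta^s}$, and put
$$G^+(Y)_{q,s}=\mathrm{Map}(P_q,Y^{[s]}).$$
By the pushouts above, $G^+=G^+(Y)$ is Segal in $q$, with
$$G^+_0=Y_1,\qquad G^+_1=Y_3\times_{Y_1}(Y_1)^{\Delta^1}.\tag{5}$$
An object of $G_1^+$ is a tuple $(a,f,b,\ afb\Rightarrow g)$, with source $f$ and target $g$.

Let $G(Y)_q$ be the pullback of the vertex map $G^+_q\to(Y_1)^{q+1}$ to the constant simplicial space $(Y_{1,0})^{q+1}$. Then $G=G(Y)$ is Segal in $q$, and $G_0=Y_{1,0}$ is constant. For $f:x\to y$ and $g:x'\to y'$, the fibre of $G_1$ over $(f,g)$ is the comma Segal space
$$\Gamma(f,g)=\big(Y(x',x)\times Y(y,y')\big)\times_{Y(x',y')}Y(x',y')_{/g},\tag{6}$$
formed along $(a,b)\mapsto afb$. So a point of $G_{1,s}$ consists of a 1-cell $f$, chains $a=(a^0\Rightarrow\dots\Rightarrow a^s)$ and $b=(b^0\Rightarrow\dots\Rightarrow b^s)$, and a 2-cell $\phi:a^sfb^s\Rightarrow g$.

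When $Y$ is strict, the operators can be read off directly. The composite of $(a,b,\phi)$ and $(a',b',\phi')$ in the $q$-direction is
$$\big(a'a,\ bb',\ (a'^s\phi\, b'^s)*_1\phi'\big).\tag{7}$$
A map $\beta:[r]\to[s]$ sends $(a,b,\phi)$ to
$$\big(\beta^*a,\ \beta^*b,\ (a^{\beta(r)}fb^{\beta(r)}\Rightarrow a^sfb^s)*_1\phi\big).\tag{8}$$

Now define $T^n:\mathrm{Seg}_n\to\mathcal P_n$ by $T^1(E)_q=E_{2q+1}$ and, for $n\geq2$,
$$T^n(E)_{q,s,\mathbf t}=G(Y^{\mathbf t})_{q,s},\qquad Y^{\mathbf t}_{p,k}=T^{n-1}(E_p)_{k,\mathbf t}.\tag{9}$$
Here $\mathbf t$ has $n-2$ entries. By induction, $T^n$ preserves limits and constant objects, and $T^n(E)$ is Segal in its first variable with $T^n(E)_{0,\mathbf s}=E_{1,\dots,1}$. These properties of $T^{n-1}$ ensure that $Y^{\mathbf t}\in\mathrm{Seg}_2$.

**Proposition 4.3.** *We have $T^n(E)_{\mathbf q}\simeq\mathrm{Map}(D_n(\mathbf q),E)$, naturally in $E$ and $\mathbf q$. The first and last vertices in the first variable correspond to the core and the total cell.*

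*Proof.* For $n=1$ this says $D_1(q)=[2q+1]$. Let $n\ge2$. By induction,
$$Y^{\mathbf t}_{1,k}=\mathrm{Map}(D_{n-1}(k,\mathbf t),E_1)=\mathrm{Map}(\Sigma D_{n-1}(k,\mathbf t),E),$$
where the second step uses $T^{n-1}(E_0)=E_0$.

So in a point $(f,a,b,\phi)$ of $G(Y^{\mathbf t})_{1,s}$, the entry $f$ is an $n$-cell, $a$ and $b$ are maps $\Sigma A\to E$, and $\phi$ is a map $\Sigma B\to E$. The core of $\phi$ is the $*_0$-composite of the total cells of $a$, $f$ and $b$. By (3) and Lemma 4.2, this is a map $D_n(1,s,\mathbf t)\to E$. The case of general $q$ follows from (4) and the Segal condition.

By the Yoneda lemma, the functoriality of $T^n$ makes $D_n$ a functor from $\Delta^{\times n}$ to strict $n$-categories. These form an ordinary category, so there are no coherences to compare. We need only identify the operators, and may do so for strict $E$.

In the first variable, the outer faces and the degeneracies are visibly those of §4.1. The inner faces are (7), which composes the whiskers $w^0_\pm$ cell by cell and merges the remaining whiskers by the rule for $n-1$. In the second variable the operators are (8). They act on the stacks inside $w^0_\pm$ and merge any removed outer layers into $\phi$. In the later variables they act on $a$, $b$ and $\phi$ by the rule for $n-1$. These are the operators of §4.1. ∎

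Sifted colimits commute with fibre products over a fixed space. So the simplicial space defining $\mathrm{TwAr}(E)$ is already Segal, and $L$ merely completes it. For the same reason $|G(Y)|:[q]\mapsto|G(Y)_q|$ is a Segal space, with mapping spaces $|\Gamma(f,g)|$.

## 5. Proof of Theorem 2

We regard a simplicial category $Z$ as the bisimplicial space $Z_{q,s}=\mathrm{Map}([s],Z_q)$.

**Lemma 5.1.** *Let $Z:\Delta^{op}\to\mathrm{Cat}$ be a Segal object whose source functor $Z_1\to Z_0$ is a cartesian fibration. For $f,g\in Z_0$ put*
$$H_Z(f,g)=\{f\}\times_{Z_0}Z_1\times_{Z_0}(Z_0)_{/g}.$$
*Then $\mathrm{Map}_{\|Z\|}(f,g)\simeq|H_Z(f,g)|$, naturally in $Z$.*

*Proof.* By (F4), functors $\|Z\|\to\mathcal S$ are maps $V\to Z$ such that $V_0\to Z_0$ is a left fibration and $V_q\simeq V_0\times_{Z_0}Z_q$ along the first vertex. Such a map is a left fibration in each row and in each column. We construct the one corepresented by $f$.

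Let $U_q=\{f\}\times_{Z_0}Z_{1+q}$, mapping to $Z_q$ by $d_0$. The Segal condition gives $U_q\simeq U_0\times_{Z_0}Z_q$. Factor this map, functorially in $q$, as an initial functor followed by a left fibration:
$$U_q\to W_q\to Z_q.$$
The first-vertex functor $Z_q\to Z_0$ is a composite of base changes of the source functor, so it is a cartesian fibration. By (F3), $U_q\to W_0\times_{Z_0}Z_q$ is therefore initial. Hence $W_q\simeq W_0\times_{Z_0}Z_q$, and $W$ defines a functor $\|Z\|\to\mathcal S$.

For any $V$ as above,
$$\mathrm{Map}_{/Z}(W,V)\simeq\mathrm{Map}_{/Z}(U,V)\simeq V_f .$$
The first equivalence holds because each $U_q\to W_q$ is initial. The second holds because $\mathrm{id}_f$ is an initial object of each Segal space $U_{\bullet,s}$, which is the undercategory of $f$ in $Z_{\bullet,s}$.

So $W$ is the functor $\mathrm{Map}_{\|Z\|}(f,-)$. By (F3), its value at $g$ is $|U_0\times_{Z_0}(Z_0)_{/g}|=|H_Z(f,g)|$. The construction and its base point $\mathrm{id}_f$ are natural in $Z$. ∎

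**Proposition 5.2.** *For $Y\in\mathrm{Seg}_2$ there is a natural equivalence $\|Y_{2\bullet+1}\|\simeq L|G(Y)|$.*

*Proof.* First replace each $Y_p$ by its completion. The result is again in $\mathrm{Seg}_2$, because $L$ preserves products and colimits, and hence fibre products over the space $Y_0$. The left side is unchanged by (2). Each comma space (6) changes by a fully faithful, essentially surjective map, so the right side is unchanged too. We may thus assume that all $Y_p$ are categories.

Consider the natural maps of Segal objects in $\mathrm{Cat}$
$$Y_{2\bullet+1}\longrightarrow G^+\longleftarrow G\longrightarrow|G|,$$
the first being induced by $P_q\to[2q+1]$. We show that all three become equivalences under $\|-\|$. They are essentially surjective in degree 0, so it suffices to compare mapping spaces.

All four objects satisfy the hypothesis of Lemma 5.1. Any functor to a space is a cartesian fibration, which covers $G$ and $|G|$. The source functor $Y_3\to Y_1$ is the middle projection, a base change of $Y_1\times Y_1\to Y_0\times Y_0$. By (5), the source functor of $G^+$ is this projection preceded by a base change of $\mathrm{ev}_0:(Y_1)^{\Delta^1}\to Y_1$, which is a cartesian fibration.

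For $Z=Y_{2\bullet+1}$ and for $Z=G$, the category $H_Z(f,g)$ is $\Gamma(f,g)$, the category of triples $(a,b,\ afb\Rightarrow g)$. For $Z=|G|$ it is $|\Gamma(f,g)|$. For $Z=G^+$ it is the category of tuples
$$(a,b,\ afb\Rightarrow h\Rightarrow g).$$
The map from $Y_{2\bullet+1}$ includes $\Gamma(f,g)$ as the tuples whose first 2-cell is an identity. The map from $G$ includes it as those whose second 2-cell is an identity. These inclusions are the left and the right adjoint of the functor that composes the two 2-cells. So they are equivalences on realizations, and Lemma 5.1 finishes the proof. ∎

*Proof of Theorem 2.* We prove the statement for all $E\in\mathrm{Seg}_n$, by induction on $n$. For $n=1$ the two definitions coincide. For $n\ge2$ there are natural equivalences
$$\begin{aligned}
\mathrm{TwAr}(E)&\simeq\operatorname*{colim}_{\mathbf t}L|G(Y^{\mathbf t})| &&\text{by Proposition 4.3 and (9)}\\
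&\simeq\operatorname*{colim}_{\mathbf t}\int^q[q]\times L(Y^{\mathbf t}_{2q+1}) &&\text{by Proposition 5.2 and (2)}\\
&\simeq\int^q[q]\times\mathrm{TwAr}(E_{2q+1}) &&\text{by Proposition 4.3 for }n-1\\
&\simeq\int^q[q]\times\mathrm{Tw}(E_{2q+1}) &&\text{by induction}\\
&\simeq\mathrm{Tw}\,E &&\text{by (2).}
\end{aligned}$$
This proves Theorem 2, and with it Theorem A. ∎
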